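\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\Ex}{\mathcal E}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}

\title{On absolutely normal numbers with expansions of linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a computable absolutely normal number whose continued fraction has linear block complexity. Its partial quotients are all $1$, except for $O(\log n)$ twos among the first $n$. We also construct a computable number with $O(\log n)$ ones among its first $n$ binary digits, again of linear complexity, whose reciprocal is absolutely normal. The same method confirms, for a large class of analytic maps, a threshold predicted by Manai. If the binary digits of $X$ are independent and the $n$th has variance at least $200(\log\log n)/n$, then $f(X)$ is almost surely absolutely normal for every $D$-finite function $f$ that is not a polynomial, such as $1/x$, $\sqrt x$ or $e^x$.
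\end{abstract}

\section{Introduction and statement of results}

How simple can the continued fraction of an absolutely normal number be? Montgomery~\cite{Mon} asked whether the partial quotients of a normal number can be bounded, and R.~C.~Baker observed that a theorem of Kaufman~\cite{Kau} gives a positive answer. The partial quotients can be taken in $\{1,2\}$ \cite{QR}, or in any finite set with at least two elements~\cite{HS}; see also~\cite{JS}. These results use measures of positive dimension, whose typical points contain exponentially many different blocks of $n$ partial quotients. We show that linearly many blocks suffice.

\begin{theorem}\label{thm:cf}
There is a computable number $x\in(0,1)$ such that $x$ and $1/x$ are absolutely normal, every partial quotient of $x$ is $1$ or $2$, only $O(\log n)$ of the first $n$ partial quotients equal $2$, and the sequence of partial quotients has linear complexity.
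\end{theorem}

The order of the complexity cannot be lowered unless $x$ is a quadratic irrational, and no quadratic irrational is known to be normal to any base.

Our second result concerns the digits of a number and of its reciprocal, a relation studied by Rivoal~\cite{Riv}. Becher and Madritsch~\cite{BM} constructed a computable $x$ such that both $x$ and $1/x$ are absolutely normal. In the opposite direction, $1/x$ is absolutely normal for typical points $x$ of the middle-third Cantor set~\cite{HS,BB}, and Bergelson and Downarowicz~\cite{BD} asked whether a normal number can have a reciprocal of zero entropy. We obtain the least order of complexity that an irrational number can have. The reciprocal can be replaced by other functions.

\begin{definition}
A real analytic function $f$ on an open interval $\Omega$ is \emph{non-lacunary} if for each $x_0\in\Omega$ there is $A$ with the following property. For every $j\ge0$ there is $i$ with $j\le i\le (j+2)^A$ and $|f^{(i)}(x_0)|\ge\exp(-(j+2)^A)$.
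\end{definition}

By Lemma~\ref{lem:Dfinite}, every $D$-finite function that is not a polynomial is non-lacunary. This covers all non-polynomial algebraic functions, as well as $\exp$, $\log$ and $\sin$.

\begin{theorem}\label{thm:bin}
There is a computable number $x\in(0,1)$ whose binary expansion has linear complexity and only $O(\log n)$ ones among its first $n$ digits, and such that $1/x$ is absolutely normal. Given countably many non-lacunary functions on $(0,1)$, there is a number with the same two digit properties whose images under all these functions are absolutely normal.
\end{theorem}

The closest earlier result on complexity is due to Becher and Lew Deveali~\cite{BL}. They obtain numbers of linear complexity in base $2$ that are normal to every odd base. Their proof rests on the distribution of the powers of an odd integer modulo $2^k$, which has no counterpart for continued fractions or for nonlinear maps.

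Manai~\cite{Man} considered numbers $X=\sum_{n\ge1}\omega_n2^{-n}$ with independent digits $\omega_n\in\{0,1\}$ of variance $v_n$. For a polynomial $P$ of degree $d\ge2$ he proved that $P(X)$ is almost surely absolutely normal if $v_n\ge(\log n)^{\Gamma(d)}n^{-(d-1)/d}$, and that the power of $n$ is sharp when $P$ has rational coefficients. He left open the case of analytic maps, for which he predicted the threshold $n^{-1}$, and he asked whether the square root and the exponential behave alike.

\begin{theorem}\label{thm:ind}
Suppose that $v_n\ge200(\log\log n)/n$ for all large $n$, and let $f$ be non-lacunary on $\Omega$. Then, almost surely on the event $X\in\Omega$, the number $f(X)$ is absolutely normal.
\end{theorem}

The power of $n$ is optimal, because $X$ is almost surely rational when $\P(\omega_n=1)=1/(n\log^2n)$ for large $n$. We do not know whether the factor $\log\log n$ is necessary, and we do not treat analytic functions with very lacunary Taylor series.

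To prove the theorems we choose the exceptional digits at random and bound Fourier coefficients. As in the work of Cassels~\cite{Cas} and Schmidt~\cite{Sch}, the bounds come from counting digit changes, and as in~\cite{Man} we difference with respect to individual digits. The difficulty is that only about $\log n$ random choices are made among the first $n$ digits, so no fixed number of differencing steps is enough. We therefore treat all the derivatives of $f$ together. A digit of $X$ at position $t$ adds to $f^{(j)}(X)$ a copy of $f^{(j+1)}(X)$ shifted by $t$ places. Hence irregularity passes from one derivative at one scale to the previous derivative at a larger scale, and we show that it is amplified on the way.

\section{Normality and complexity}

For background on normal numbers and continued fractions we refer to~\cite{Bug}. We write $e(y)=e^{2\pi iy}$, and $\|y\|$ is the distance from $y$ to the nearest integer. The notations $u\ll v$ and $u=O(v)$ have the same meaning, and $u\asymp v$ means $u\ll v\ll u$. The golden ratio is denoted by $\varphi$.

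\subsection{On normality to integer bases}
By Weyl's criterion, a real number $z$ is absolutely normal if and only if
\[
A_N(b,h;z)=\frac1N\sum_{i=1}^Ne(hb^iz)
\]
tends to $0$ for all integers $b\ge2$ and $h\ne0$. The theorem of Davenport, Erd\H os and LeVeque~\cite{DEL} says that for a random variable $Z$ we have $A_N(b,h;Z)\to0$ almost surely whenever $\sum_N\E|A_N(b,h;Z)|^2/N$ converges.

\begin{lemma}\label{lem:DEL}
If $|\E e(\xi Z)|\ll(\log\log|\xi|)^{-2}$ for large $|\xi|$, then $Z$ is almost surely absolutely normal. If $|\E e(\xi Z)|\ll(\log|\xi|)^{-c}$ with $0<c\le1$, then moreover $\E|A_N(b,h;Z)|^2\ll N^{-c/2}$, uniformly in $b$ and $h$.
\end{lemma}

\begin{proof}
Expand the square. At most $2N$ pairs $(i,j)$ have $i=j$ or $\max(i,j)\le\sqrt N$. For the other pairs $|h(b^i-b^j)|\ge2^{\sqrt N-1}$. So the mean square is $O((\log N)^{-2})$ in the first case and $O(N^{-c/2})$ in the second.
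\end{proof}

\subsection{On continued fractions}
For a word $\bw=a_1\cdots a_n$ of positive integers we put
\[
M(\bw)=\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}=\begin{pmatrix}q&q'\\p&p'\end{pmatrix}.
\]
The continuant of $\bw$ is $q(\bw)=q=\be^TM(\bw)\be$, where $\be=(1,0)^T$. It satisfies $q(\bu\bw)\asymp q(\bu)q(\bw)$. The number $[0;a_1,\dots,a_{n-1},a_n+y]$ equals $(p+p'y)/(q+q'y)$. So if $x$ and $\tilde x$ have the common prefix $\bw$, followed by tails with values $y,\tilde y\in(0,1)$, then
\begin{equation}\label{eq:diff}
x-\tilde x=\frac{(-1)^n(y-\tilde y)}{(q+q'y)(q+q'\tilde y)}.
\end{equation}

\subsection{On block complexity}\label{sec:compl}
The complexity of an infinite word counts its different blocks of length $n$. It is \emph{linear} if it is $O(n)$. By the Morse--Hedlund theorem it is at least $n+1$ unless the word is ultimately periodic.

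Suppose that a word on two letters has one of them exactly at positions $e_1<e_2<\cdots$, where $e_{i+1}-e_i\ge ce_i$ for some $c>0$. Then this letter occurs $O(\log n)$ times up to position $n$. A block of length $n$ that starts after position $n/c$ contains the letter at most once. Hence the complexity is at most $n/c+n+1$.

\section{Definitions and lemmas}

\subsection{Definitions}
We fix $K=10^{100}$, and implied constants may depend on $K$. The letter $\theta$ stands for $2$ or $\varphi^4$.

A \emph{system} consists of integers $m_1<m_2<\cdots$, independent random variables $\omega_k$ with finitely many values, and real numbers $Y_k=Y_k(\omega_k)$ with $|Y_k|\ll\theta^{-m_k}$. We call $\omega_k$ a \emph{coordinate} and $m_k$ its \emph{scale}, and we let $I_k$ be the set of integers in $[m_k,m_{k+1})$. We use two systems.

\begin{definition}[Slot system]
Let $m_1=K^2$ and $m_{k+1}=m_k+\lfloor m_k/K\rfloor$. Let $J_k$ be $I_k$ without its last $\lfloor m_k/K^2\rfloor$ elements. The coordinate $\omega_k=t_k$ is uniformly distributed on $J_k$, and $Y_k=\kappa_0\theta^{-t_k}$ for a fixed real number $\kappa_0\neq0$.
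\end{definition}

\begin{definition}[Bernoulli system]
Here $\theta=2$ and $m_k=k$. The coordinates $\omega_k$ are the digits in Theorem~\ref{thm:ind}, and $Y_k=\omega_k2^{-k}$.
\end{definition}

In both systems $m_{k+1}\le1.001m_k$ for large $k$.

\begin{definition}[Almost additive function]
A continuous real function $X$ of some of the coordinates is \emph{almost additive} with constant $C_0$ if, whenever $\omega$ and $\omega'$ differ only in the $k$th coordinate and this is one of the variables of $X$,
\[
\bigl|X(\omega)-X(\omega')-\bigl(Y_k(\omega_k)-Y_k(\omega'_k)\bigr)\bigr|\le C_0\theta^{-3m_k/2}.
\]
\end{definition}

Fix a default value for each coordinate. We write $X_m$ for the function obtained from $X$ by giving the default value to every coordinate of scale at least $m$. Changing the coordinates one at a time gives
\begin{equation}\label{eq:trunc}
|X-X_m|\ll\theta^{-m}.
\end{equation}

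\subsection{Lemmas}

\subsubsection{On the randomness of the two systems}
The first lemma says that each coordinate contains, with a suitable probability, a fair coin that acts at a single position.

\begin{lemma}\label{lem:free}
For each system there are $\kappa\ne0$ and a set $\Ex$ of integers, with $\#(\Ex\cap[m,2m])\le5m/K$ for large $m$, such that the following holds. Each $\omega_k$ can be realized as a function of two independent variables $\sigma_k$ and $\varepsilon_k$, where $\varepsilon_k\in\{0,1\}$ is a fair coin. There is $\tau_k=\tau_k(\sigma_k)\in(I_k\setminus\Ex)\cup\{\infty\}$ such that changing $\varepsilon_k$ from $0$ to $1$ adds $\kappa\theta^{-\tau_k}$ to $Y_k$, and
\[
\P(\tau_k=t)=K/t\qquad(t\in I_k\setminus\Ex).
\]
\end{lemma}

\begin{proof}
For the slot system let $\Ex$ consist of the numbers $m_k$ and the sets $I_k\setminus J_k$. For large $m$, at most $2K$ of the sets $I_k$ meet $[m,2m]$, and each of these has at most $2m/K^2+1$ elements in $\Ex$. For $t\in I_k\setminus\Ex$, with probability $K/t$ put $\tau_k=t$ and $t_k=t-\varepsilon_k$. This gives each element of $J_k$ a mass of at most $K/m_k\le1/\#J_k$. Assign the remaining mass with $\tau_k=\infty$. Here $\kappa=\kappa_0(\theta-1)$.

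For the Bernoulli system let $\Ex$ be the finite set of $k$ with $v_k<K/k$. For $k\notin\Ex$ both values of $\omega_k$ have probability at least $K/k$. So with probability $K/k$ we may put $\tau_k=k$ and $\omega_k=\varepsilon_k$. Here $\kappa=1$.
\end{proof}

We put $\eta(m)=2K/m$ for the slot system and $\eta(m)=(\log m)^{-3}$ for the Bernoulli system.

\begin{lemma}\label{lem:coll}
For every large $m$ there is a set $\K$ of coordinates with scales in $[m,1.01m]$ such that two independent copies $W,W'$ of $\sum_{k\in\K}Y_k$ satisfy
\[
\P\bigl(|W-W'|<\theta^{-1.02m}\bigr)\le\eta(m).
\]
\end{lemma}

\begin{proof}
For the slot system take the first coordinate of scale at least $m$. The event forces $t_k=t'_k$, which has probability $1/\#J_k\le2K/m$. For the Bernoulli system take all $k\in[m,1.01m]$. The event forces all these digits to agree, which has probability $\prod(1-2v_k)\le\exp(-3\log\log m)$.
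\end{proof}

\subsubsection{On active numbers}
We call a real number $y$ \emph{active} if $\|y\|\ge1/14$. Since $2\theta<14$, every $y$ with $1/(2\theta)\le|y|\le1/2$ is active.

\begin{lemma}\label{lem:active}
If $\|y\|\ge1/56$, then $\theta^iy$ is active for some integer $i$ with $|i|\le2$.
\end{lemma}

\begin{proof}
Suppose that $\|y\|<1/14$. If $\theta=2$ then $\|\theta y\|=2\|y\|$. If $\theta=\varphi^4$ then $\theta+\theta^{-1}=7$, so $\|\theta y\|+\|\theta^{-1}y\|\ge\|7y\|=7\|y\|$. In both cases one of $\|\theta^{\pm1}y\|$ is at least $2\|y\|$. Apply this at most twice.
\end{proof}

\subsubsection{On continuants}
Here we use the slot system with $\theta=\varphi^4$. With the coordinate $t_k$ we associate the word
\[
\bb_k=1^{2t_k}\,2\,1^{6m_k-2t_k}\,2,
\]
where exponents denote repetition. Its length does not depend on $t_k$, and $q(\bb_k)^2\asymp\theta^{3m_k}$. Put $\rho_0=1/(2\varphi^2)$.

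\begin{lemma}\label{lem:cont}
Let $\bw=\bw'\bb_k\bw''$ be a finite word, and let $\tilde\bw$ be obtained by changing $t_k$ to $\tilde t_k$. Then $\log q(\bw)-\log q(\tilde\bw)=O(\theta^{-m_k})$. If $\bw'$ ends with $\bb_{k-1}$, then
\[
\log q(\bw)-\log q(\tilde\bw)=\rho_0^2\bigl(\theta^{-t_k}-\theta^{-\tilde t_k}\bigr)+O(\theta^{-1.9m_k}).
\]
The implied constants are absolute.
\end{lemma}

\begin{proof}
Let $F=M(1)$, and let $u_+$ and $u_-$ be the unit vectors in the directions $(\varphi,1)$ and $(1,-\varphi)$. Then
\[
F^{2t}=\varphi^{2t}\bigl(u_+u_+^T+\theta^{-t}u_-u_-^T\bigr).
\]
For a non-zero vector $c$ with non-negative entries put $\rho(c)=\langle c,u_-\rangle/\langle c,u_+\rangle$. We have $|\rho(c)|\le\varphi$, $\rho(F^{2t}c)=\theta^{-t}\rho(c)$ and $\rho(M(2)u_+)=\rho_0$.

Let $\ell=M(\bw')^T\be$ and $c=M(2\bw'')\be$, and write $t=t_k$ and $m=m_k$. Then
\begin{align*}
q(\bw)&=\ell^TF^{2t}M(2)F^{6m-2t}c\\
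&=\varphi^{6m}\langle\ell,u_+\rangle\langle c,u_+\rangle\,\bigl(u_+^TM(2)u_+\bigr)\,\bigl(1+\rho_0\rho(\ell)\theta^{-t}+O(\theta^{t-3m})\bigr).
\end{align*}
Only the last factor depends on $t$, and $m\le t\le1.001m$. This proves the first claim. If $\bw'$ ends with $\bb_{k-1}$, then $\ell=M(2)F^{6m_{k-1}-2t_{k-1}}\ell'$ for a non-negative vector $\ell'$. So $\rho(\ell)=\rho_0+O(\theta^{-1.9m_{k-1}})$, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\bg$ be a word over $\{1,2\}$ of length at least $2$. Each entry of $M(\bg)$ equals the corresponding entry of $M(\bg)\be\be^TM(\bg)/q(\bg)$ times a factor $1+O(q(\bg)^{-2})$.
\end{lemma}

\begin{proof}
The two matrices differ only in the lower right entry, where they have $p'$ and $pq'/q$. These differ by $1/q$, and $p'\ge q/9$.
\end{proof}

\subsubsection{On the derivatives of non-lacunary functions}
Recall that a function is $D$-finite if it satisfies a non-trivial linear differential equation with polynomial coefficients. Algebraic functions are $D$-finite. The Taylor coefficients of a $D$-finite function satisfy a non-trivial linear recurrence with polynomial coefficients~\cite{Sta}.

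\begin{lemma}\label{lem:Dfinite}
An analytic $D$-finite function on an interval is either a polynomial or non-lacunary.
\end{lemma}

\begin{proof}
Suppose that $f$ is not a polynomial, and let $c_i$ be its Taylor coefficients at $x_0$. For large $i$ we have $\sum_{l=0}^rP_l(i)c_{i+l}=0$, with polynomials $P_l$, where $P_0\ne0$ and $r\ge1$. So the numbers $\mu_i=\max(|c_i|,\dots,|c_{i+r-1}|)$ satisfy $\mu_i\le i^C\mu_{i+1}$ for some $C$ and all large $i$. Infinitely many of them are non-zero. Hence $\mu_j\gg(j!)^{-C}$ for large $j$, which is more than we need.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $f$ be non-lacunary and let $x_0\in\Omega$. There are $R\in(0,1]$ and $B$ with the following property. For every $j\ge0$ there is a list $z_1,\dots,z_\nu$ of at most $(j+2)^B$ complex numbers such that, for $|x-x_0|\le R$,
\[
\exp\bigl(-(j+2)^B\bigr)\prod_{i=1}^\nu|x-z_i|\le|f^{(j)}(x)|\le\exp\bigl((j+2)^B\bigr).
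\]
\end{lemma}

\begin{proof}
Choose $R$ so that $f$ is holomorphic on the closed disc of radius $9R$ about $x_0$. Let $g=f^{(j)}$. By Cauchy's estimates and the definition of a non-lacunary function, there is $H=(j+2)^{O(1)}$ such that $|g|\le e^H$ on $|z-x_0|\le8R$, and $|g(x_1)|\ge e^{-H}$ for some complex $x_1$ with $|x_1-x_0|\le R$.

Let $z_1,\dots,z_\nu$ be the zeros of $g$ in $|z-x_1|\le4R$, with multiplicity. Jensen's formula on $|z-x_1|\le7R$ gives $\nu\ll H$. Put $g_1(z)=g(z)/\prod_i((z-z_i)/R)$. Then $|g_1|\le e^H$ on $|z-x_1|\le7R$ by the maximum principle, and $|g_1(x_1)|\ge e^{-H}4^{-\nu}$. The function $H-\log|g_1|$ is harmonic and non-negative on $|z-x_1|<4R$. By Harnack's inequality it is $O(H)$ on $|z-x_1|\le2R$, and this disc contains $[x_0-R,x_0+R]$.
\end{proof}

\section{Proof of the theorems}

The proof has three parts. We first bound the Fourier coefficients of $f(X)$ for almost additive $X$. We then apply this bound to binary expansions and to continued fractions. Finally we select computable numbers.

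\subsection{The main lemma}

\begin{lemma}\label{lem:main}
Fix one of the two systems and a constant $C_0$. The following holds for every sufficiently large integer $n$, with $L=n^{1/201}$. Let $X$ be almost additive with constant $C_0$, and suppose that its variables include all coordinates of scale in $[L,2n]$. Let $f$ be smooth on an interval that contains the values of $X$, and suppose that on this interval
\begin{equation}\label{eq:der}
\theta^{-\sqrt L}\le|f^{(j)}|\le\theta^{\sqrt L}\qquad(0\le j\le\log_2n+2).
\end{equation}
Then $|\E e(\xi f(X))|\le2/L+\eta(L)$ whenever $\theta^n\le|\xi|<\theta^{n+1}$.
\end{lemma}

\begin{proof}
We call a quantity \emph{negligible} if it is $O(\theta^{-L/10})$, with a constant that depends only on the system and on $C_0$. A pair of integers $(j,s)$ is \emph{admissible} if $j\ge0$ and $L\le s\le2^{-j}n$. For such a pair and a real number $\beta$ with $1\le|\beta|<\theta$, put
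\[
N(j,s,\beta)=\#\bigl\{i\in\mathbb Z:\ |i|\le s,\ \theta^i\beta f^{(j)}(X_{2s})\text{ is active}\bigr\}.
\]
This count is determined by the coordinates of scale less than $2s$. By~\eqref{eq:der}, one of the numbers $\theta^i\beta f^{(j)}(X_{2s})$ has absolute value in $[1/(2\theta),1/2]$. So we always have $N(j,s,\beta)\ge1$. Put
\[
\gamma(s)=L\,(L/s)^{1/100}+1/L+\eta(L).
\]
Then $\gamma(n)=2/L+\eta(L)$, and $\gamma(s_1)\le1.05\,\gamma(s)$ whenever $s_1\ge s/60$.

We prove the following two statements for all admissible pairs $(j,s)$, by induction on $s$.
\begin{enumerate}
\item[(A)] $|\E e(\xi f^{(j)}(X))|\le\gamma(s)$ whenever $\theta^s\le|\xi|<\theta^{s+1}$.
\item[(B)] $\P\bigl(N(j,s,\beta)\le\delta s\bigr)\le10\,\delta^{1/50}\gamma(s)$ whenever $0<\delta\le10^{-5}$ and $1\le|\beta|<\theta$.
\end{enumerate}
The lemma is (A) for the pair $(0,n)$.

If $s\le100L$, then $\gamma(s)\ge L/2$ and (A) is trivial. So is (B): the event is empty if $\delta<1/s$, and otherwise the bound exceeds $1$. From now on let $s>100L$, and put $s'=\lfloor s/50\rfloor$. The pair $(j+1,s')$ is admissible.

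\smallskip
\emph{Proof of \textup{(B)} for $\delta>10^{-5}/50$.}
Let $S$ be the average of $e(\theta^i\beta f^{(j)}(X))$ over the integers $i\in(s/4,s/2]$. Replacing $X$ by $X_{2s}$ changes $S$ negligibly. If $y$ is not active then $\cos2\pi y>0.9$. So $N(j,s,\beta)\le10^{-5}s$ implies $|S|\ge1/2$.

Expand $\E|S|^2$. The diagonal contributes at most $5/s$. Every other term has a frequency $\beta(\theta^i-\theta^{i'})$ whose absolute value lies in $[\theta^{s_1},\theta^{s_1+1})$ for some $s_1\in[s/5,s/2]$. By (A) for $(j,s_1)$, the probability in (B) is at most
\[
4\bigl(5/s+1.05\,\gamma(s)\bigr)\le4.4\,\gamma(s).
\]
This suffices, because $\delta^{1/50}>0.7$.

\smallskip
\emph{Proof of \textup{(B)} for $\delta\le10^{-5}/50$.}
Put $\tilde s=\lfloor s/8\rfloor$. For $|i|\le\tilde s$, the numbers $\theta^i\beta f^{(j)}(X_{2\tilde s})$ and $\theta^i\beta f^{(j)}(X_{2s})$ differ negligibly, by~\eqref{eq:trunc} and~\eqref{eq:der}. So Lemma~\ref{lem:active} gives
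\begin{equation}\label{eq:keep}
N(j,s,\beta)\ge N(j,\tilde s,\beta)/5.
\end{equation}
Write $\kappa\beta=\theta^d\beta'$ with $d$ an integer and $1\le|\beta'|<\theta$, so that $d=O(1)$. Fix the coordinates of scale less than $s/2$. They determine $N(j,\tilde s,\beta)$ and $N(j+1,s',\beta')$. We claim that, for the resulting conditional probability,
\begin{equation}\label{eq:amp}
N(j+1,s',\beta')>1200\,\delta s/K\quad\Longrightarrow\quad\P\bigl(N(j,s,\beta)>\delta s\bigr)\ge1/4.
\end{equation}

To see this, let $\mathcal A$ be a set of exactly $h=\lfloor1200\,\delta s/K\rfloor+1$ of the integers counted by $N(j+1,s',\beta')$. Note that $Kh/s\le1/80$. We use the variables of Lemma~\ref{lem:free}. Let $\mathcal R$ be the set of finite values $\tau_k$ with $s/2\le m_k\le0.55s$. There are at least $0.04s$ possible values, all in $[s/2,0.56s]$. So $\mu=\E\,\#\mathcal R\ge K/14$. The variance of $\#\mathcal R$ is at most $\mu$, so $\#\mathcal R\ge\mu/2$ with probability at least $0.9$.

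For $t\ne t'$ we have $\P(t,t'\in\mathcal R)\le(K/t)(2K/s)$. Hence the expected number of solutions of $t+a=t'+a'$, with $t<t'$ in $\mathcal R$ and $a,a'\in\mathcal A$, is at most $2\mu h^2K/s\le\mu h/40$. With probability at least $0.9$ there are at most $\mu h/4$ solutions. Therefore, with probability at least $0.8$, the set $\mathcal U=\mathcal R+\mathcal A-d$ has at least $\mu h/4$ elements.

Now fix all the $\sigma_k$ as well, and let $i=\tau_k+a-d\in\mathcal U$. Then $i\le0.59s$ and $3m_k/2\ge0.75s$. By almost additivity and the mean value theorem, changing $\varepsilon_k$ from $0$ to $1$ adds
\[
\theta^a\beta'f^{(j+1)}(X_{2s'})+O\bigl(\theta^{\sqrt L}(\theta^{-s'}+\theta^{-0.16s})\bigr)
\]
to $y_i=\theta^i\beta f^{(j)}(X_{2s})$, whatever the other coins are. The main term is active and the error is negligible. So for at least one value of $\varepsilon_k$ we have $\|y_i\|\ge1/56$. Thus the expected number of $i\in\mathcal U$ with $\|y_i\|\ge1/56$ is at least $\#\mathcal U/2$. As this number never exceeds $\#\mathcal U$, it is at least $\#\mathcal U/4$ with probability at least $1/3$. In that case Lemma~\ref{lem:active} gives $N(j,s,\beta)\ge\#\mathcal U/20$. Altogether, with probability at least $0.8/3>1/4$,
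\[
N(j,s,\beta)\ge\mu h/80\ge Kh/1120>\delta s.
\]
This proves~\eqref{eq:amp}.

From~\eqref{eq:keep}, \eqref{eq:amp} and the induction hypothesis we obtain, without conditioning,
\begin{align*}
\P\bigl(N(j,s,\beta)\le\delta s\bigr)
&\le\tfrac34\,\P\bigl(N(j,\tilde s,\beta)\le50\,\delta\tilde s\bigr)+\P\bigl(N(j+1,s',\beta')\le10^5\delta s'/K\bigr)\\
&\le10\,\delta^{1/50}\gamma(s)\cdot1.05\,\Bigl(\tfrac34\,50^{1/50}+(10^5/K)^{1/50}\Bigr).
\end{align*}
The last bracket is less than $0.83$, so (B) holds.

\smallskip
\emph{Proof of \textup{(A)}.}
Let $\K_1$ and $\K_2$ be the sets given by Lemma~\ref{lem:coll} for $m=\lceil0.85s\rceil$ and $m=\lceil0.9s\rceil$. Let $\K_3$ be the set of coordinates with scale in $[0.95s,1.05s]$. These sets are disjoint. Put
\[
W_l=\sum_{k\in\K_l}Y_k,\qquad\chi_l(y)=\E e(yW_l),\qquad z=\xi f^{(j+1)}(X_{0.8s}).
\]
Let $X^\circ$ be obtained from $X$ by giving default values to the coordinates in the three sets. Almost additivity shows that $X-X^\circ$ equals $W_1+W_2+W_3$ plus a constant, up to an error $O(\theta^{-1.2s})$. By the mean value theorem and~\eqref{eq:trunc}, it follows that
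\[
\xi f^{(j)}(X)=\Phi+z\,(W_1+W_2+W_3)+O(\theta^{-s/10}),
\]
where neither $\Phi$ nor $z$ depends on the coordinates in the three sets. Hence, up to a negligible error,
\begin{equation}\label{eq:three}
|\E e(\xi f^{(j)}(X))|\le\E\Bigl(\frac{|\chi_1(z)|^2+|\chi_2(z)|^2}2\,|\chi_3(z)|\Bigr).
\end{equation}

We first bound $\chi_3$. By Lemma~\ref{lem:free},
\[
|\E e(yY_k)|\le\E|\cos(\pi\kappa\theta^{-\tau_k}y)|\le\exp\Bigl(-\sum_{t\in I_k\setminus\Ex}\frac Kt\bigl(1-|\cos(\pi\kappa\theta^{-t}y)|\bigr)\Bigr).
\]
Write $\kappa\xi=\theta^d\beta'$ with $1\le|\beta'|<\theta$, so that now $d=s+O(1)$. Put $\delta_0=50^{-50}$ and suppose that $N(j+1,s',\beta')>\delta_0s'$. Each integer $a$ in this count gives a position $t=d-a\in[0.97s,1.03s]$ with $\|\kappa\theta^{-t}z\|\ge1/15$. At most $5s/K\le\delta_0s'/2$ of these positions lie in $\Ex$. Since $1-\cos(\pi/15)>1/50$, we get
\[
|\chi_3(z)|\le\exp(-K\delta_0/10^4)\le1/8.
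\]
By (B) for $(j+1,s')$, our supposition fails with probability at most $0.21\,\gamma(s)$.

Next let $l\in\{1,2\}$, and let $W,W'$ be copies of $W_l$ that are independent of each other and of $X$. Up to a negligible error,
\[
\E|\chi_l(z)|^2=\E e\bigl(\xi(W-W')f^{(j+1)}(X)\bigr).
\]
By Lemma~\ref{lem:coll}, outside an event of probability at most $\eta(L)$, the frequency $|\xi(W-W')|$ lies between $\theta^{0.08s}$ and $\theta^{0.16s}$. So (A), for $j+1$ and these smaller scales, gives $\E|\chi_l(z)|^2\le1.05\,\gamma(s)+\eta(L)\le2.05\,\gamma(s)$, up to a negligible error.

Thus the right side of~\eqref{eq:three} is at most $(0.21+2.05/8)\,\gamma(s)$ plus a negligible error. Since $\gamma(s)\ge1/L$, statement (A) follows.
\end{proof}

\subsection{The images of sparse binary numbers are absolutely normal}\label{sec:bin}
Let $X=\sum_kY_k$, either for the Bernoulli system or for the slot system with $\theta=2$ and $\kappa_0=1$. This function is almost additive with $C_0=0$. We show that $f(X)$ is almost surely absolutely normal on the event $X\in\Omega$.

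Countably many of the intervals $(x_0-R,x_0+R)$ from Lemma~\ref{lem:zeros} cover $\Omega$. If $X$ lies in one of them, then finitely many coordinates already force it to lie there. So we may fix finitely many coordinates and assume that all values of $X$ lie in one such interval.

Let $2^n\le|\xi|<2^{n+1}$ with $n$ large, and put $L=n^{1/201}$ and $T=L^{1/4}$. Uniformly in the real number $y$,
\begin{equation}\label{eq:anti}
\P\bigl(|X-y|\le2^{1-T}\bigr)\ll1/T.
\end{equation}
For the slot system, take $k$ with $T/4\le m_k\le T/2$. When the other coordinates are given, at most one value of $t_k$ is compatible with the event. For the Bernoulli system, the event leaves $O(1)$ possibilities for the first $\lfloor T\rfloor$ digits. Each has probability $\ll\exp(-\sum_{k\le T}v_k)\ll1/T$.

Lemma~\ref{lem:zeros} provides $(\log n)^{O(1)}$ points $z_i$ in total for the orders $j\le\log_2n+2$. Condition on the coordinates of scale less than $2T$. This confines $X$ to an interval of length $O(2^{-2T})$. By~\eqref{eq:anti}, outside an event of probability $(\log n)^{O(1)}/T$, this interval has distance at least $2^{-T}$ from all the points $z_i$. Then~\eqref{eq:der} holds on it, because $T(\log n)^{O(1)}=o(\sqrt L)$. Lemma~\ref{lem:main}, applied to the remaining coordinates, gives
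\[
|\E e(\xi f(X))|\le(\log n)^{O(1)}/T+2/L+\eta(L)\ll(\log\log|\xi|)^{-3}.
\]
By Lemma~\ref{lem:DEL}, $f(X)$ is almost surely absolutely normal. This proves Theorem~\ref{thm:ind}.

For the slot system, the ones of $X$ are at the positions $t_k$, and $t_{k+1}-t_k\ge t_k/(4K^2)$. By Section~\ref{sec:compl}, every value of $X$ has the digit properties of Theorem~\ref{thm:bin}. This proves the second assertion of that theorem.

For $f(x)=1/x$ no conditioning is needed. We have $2^{-m_2}\le X\le1$, so~\eqref{eq:der} holds for large $n$, and
\begin{equation}\label{eq:recip}
|\E e(\xi/X)|\ll(\log|\xi|)^{-1/201}.
\end{equation}

\subsection{The sparse continued fractions are absolutely normal}\label{sec:cf}
We use the slot system with $\theta=\varphi^4$, $\kappa_0=-2\rho_0^2$ and default values $t_k=m_k$. Fix a finite word $\bw_0$ over $\{1,2\}$ and put
\[
x=[0;\bw_0\bb_1\bb_2\cdots].
\]
A letter $2$ in $\bb_k$ has position $O(m_k)$ and is followed by at least $2m_k$ ones. By Section~\ref{sec:compl}, the partial quotients of $x$ have the properties required in Theorem~\ref{thm:cf}. We prove that
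\begin{equation}\label{eq:cfdecay}
|\E e(\xi x)|\ll(\log|\xi|)^{-1/6432}.
\end{equation}
The plan is to difference in five coordinates, so that the phase becomes the exponential of an almost additive function.

\subsubsection{The choice of the coordinates}
Let $q_k^*$ be the continuant of $\bw_0\bb_1\cdots\bb_{k-1}$ at the default values. By Lemma~\ref{lem:cont}, the continuant of this word is $\asymp q_k^*$ at all values. For large $|\xi|$ put
\[
r_k=\log_\theta|\xi|-m_k-2\log_\theta q_k^*.
\]
Then $r_k-r_{k+1}=3m_k+(m_{k+1}-m_k)+O(1)$. Let $k$ be the largest index with $r_k\ge m_k/2$, and write $r=r_k$. We have
\[
m_k/2\le r\le3.6\,m_k,\qquad r\asymp\log|\xi|.
\]
Let $v_0$ be the least index with $m_{v_0}\ge0.24r$, and put $v_i=v_0+3i$ for $i=1,2,3$. All the values of $t_{v_0},\dots,t_{v_3}$ lie in $[0.24r,0.241r]$, while $m_k\ge0.27r$. We split
\[
\bw_0\bb_1\cdots\bb_{k-1}=\bu\;\bg_0\,\bb_{v_0}\,\bg_1\,\bb_{v_1}\,\bg_2\,\bb_{v_2}\,\bg_3\,\bb_{v_3}\,\bg_4,
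\]
where $\bu$ consists of $\bw_0$ and the words $\bb_i$ with $m_i\le r/10$. Each $\bg_i$ contains at least two words $\bb_l$ with $m_l\ge0.23r$. Hence $q(\bg_i)^2\gg\theta^{1.3r}$.

\subsubsection{The mixed difference}
Let $\tilde x$ be obtained from $x$ by changing $t_k$ to $\tilde t_k\neq t_k$. The two tails that follow $\bb_{k-1}$ begin with exactly $2t_k$ and $2\tilde t_k$ ones. So their values satisfy $|y-\tilde y|\asymp\theta^{-\min(t_k,\tilde t_k)}$, and~\eqref{eq:diff} gives
\begin{equation}\label{eq:size}
|\xi(x-\tilde x)|\asymp\theta^{\,r+m_k-\min(t_k,\tilde t_k)}.
\end{equation}
Each factor in the denominator of~\eqref{eq:diff} has the form $\be^TM(\bw_0\bb_1\cdots\bb_{k-1})(1,y)^T$. We apply Lemma~\ref{lem:rank} to the five words $\bg_i$ in this product of non-negative matrices, and obtain
\begin{equation}\label{eq:prod}
x-\tilde x=H\,q(\bu\bg_0)^{-2}\prod_{i=0}^3G_i(t_{v_i})\,\bigl(1+O(\theta^{-1.3r})\bigr),\qquad
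G_i(t_{v_i})=q(\bg_i\bb_{v_i}\bg_{i+1})^{-2}.
\end{equation}
Here $H$ depends neither on the coordinates in $\bu$ nor on $t_{v_0},\dots,t_{v_3}$. By Lemma~\ref{lem:cont}, for $t\neq\tilde t$ in $J_{v_i}$,
\begin{equation}\label{eq:G}
|G_i(t)-G_i(\tilde t)|\asymp\theta^{-\min(t,\tilde t)}\,G_i(t).
\end{equation}

Now take independent copies $\tilde t_k,\tilde t_{v_0},\dots,\tilde t_{v_3}$ of the five chosen coordinates. Let $\Delta$ be the alternating sum of the $32$ values of $x$ obtained by using either the original or the copy in each of them. Five applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:box}
|\E e(\xi x)|^{32}\le\E e(\xi\Delta).
\end{equation}
With probability $1-O(1/r)$, each of the five copies differs from its original. Fix such values, and fix all the other coordinates except those in $\bu$. Let $\bu^*$ be $\bu$ at the default values, and put
\[
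X=-2\log\frac{q(\bu\bg_0)}{q(\bu^*\bg_0)}.
\]
By Lemma~\ref{lem:cont}, $X$ is bounded and almost additive in the coordinates of $\bu$, with constants that do not depend on $\xi$ or on the fixed values. By~\eqref{eq:size} and~\eqref{eq:prod},
\[
\xi\Delta=\xi'\exp(X)+O(\theta^{-0.3r}),\qquad
\xi'=\xi H\,q(\bu^*\bg_0)^{-2}\prod_{i=0}^3\bigl(G_i(t_{v_i})-G_i(\tilde t_{v_i})\bigr).
\]
The number $\xi'$ does not depend on the coordinates in $\bu$. By~\eqref{eq:size} and~\eqref{eq:G},
\[
\log_\theta|\xi'|=r+m_k-\min(t_k,\tilde t_k)-\sum_{i=0}^3\min(t_{v_i},\tilde t_{v_i})+O(1)\in[0.031r,0.05r].
\]
So $n=\lfloor\log_\theta|\xi'|\rfloor$ satisfies $n\asymp r$, and $\bu$ contains all the coordinates of scale at most $2n$. Lemma~\ref{lem:main} with $f=\exp$ shows that the conditional expectation of $e(\xi\Delta)$ is $O(r^{-1/201})$. Together with~\eqref{eq:box}, this proves~\eqref{eq:cfdecay}. By Lemma~\ref{lem:DEL}, $x$ is almost surely absolutely normal.

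\subsection{The numbers can be chosen computable}
For Theorem~\ref{thm:bin} let $Z_1=Z_2=1/X$, with $X$ as in~\eqref{eq:recip}. For Theorem~\ref{thm:cf} let
\[
Z_1=[0;1\,\bb_1\bb_2\cdots],\qquad Z_2=[0;\bb_1\bb_2\cdots].
\]
As in~\cite{BM}, we use that $1/Z_1=1+Z_2$, so one sequence of choices serves both a number and its reciprocal. In either case it remains to find a computable sequence $(t_k)$ for which $Z_1$ and $Z_2$ are absolutely normal. We do this by successive refinements, in the manner of~\cite{BF,BM}.

By~\eqref{eq:recip}, \eqref{eq:cfdecay} and Lemma~\ref{lem:DEL}, there are positive integers $C$ and $p$ such that
\[
\E|A_N(b,h;Z_l)|^2\le CN^{-1/p}
\]
for all $N,b,h$ and $l=1,2$. These two integers are built into the algorithm. Put $N_i=i^{2p}$ and
\[
V=\sum_{l=1}^2\ \sum_{b\ge2}\ \sum_{h\ne0}\ \sum_{i\ge1}2^{-b-|h|}\,|A_{N_i}(b,h;Z_l)|^2.
\]
Each term is a continuous function of $(t_k)$, and it can be computed to any precision from finitely many coordinates. The series of expectations converges at a computable rate. Hence, for any given $t_1,\dots,t_k$, the conditional expectation of $V$ can be computed to any precision.

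Suppose that $t_1,\dots,t_{k-1}$ have been chosen. Some value of $t_k$ does not increase the conditional expectation of $V$. So we can find by computation a value that increases it by less than $2^{-k}$, and we choose that value. All the conditional expectations then stay below $\E V+1$. By continuity, every finite partial sum of $V$ is at most $\E V+1$ at the resulting sequence, so $V$ is finite there. Therefore $A_{N_i}(b,h;Z_l)\to0$ for all $b$, $h$ and $l$. Since $N_{i+1}/N_i\to1$, the same holds along all $N$. Thus $Z_1$ and $Z_2$ are absolutely normal, and Theorems~\ref{thm:cf} and~\ref{thm:bin} are proved.

\end{document}
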